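\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
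\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Conifold transitions in cohomological Donaldson-Thomas theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how cohomological Donaldson-Thomas invariants change under a conifold transition, for Calabi-Yau threefolds (commutative or not) described by a quiver with potential. The spherical objects contracted by the transition act on the DT cohomology of the resolution by odd Hecke operators. Friedman's smoothing relation singles out a sum $x$ of these operators, with $x^2=0$. For quasi-homogeneous potentials and proper moduli spaces, we prove that the Betti numbers of the DT cohomology of the smoothing are those of the Duflo-Serganova reduction $\ker x/\mathrm{im}\,x$. This holds in every class and for every King stability condition. For general potentials, $x$ is the first differential of a spectral sequence computing these Betti numbers. Hyperbolic localization extends the result to non-proper moduli spaces with proper fixed locus. Taking Euler characteristics gives a summation formula of Li-Ruan type.
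\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Conifold transitions}

Varieties and stacks are over $\bC$, and sheaves have rational coefficients. Cohomological Donaldson-Thomas theory attaches a perverse sheaf $P$ to an oriented moduli stack of objects on a Calabi-Yau threefold \cite{KS1}, \cite{BBDJS}. On a proper moduli space, the Euler characteristic of $P$ is the numerical DT invariant \cite{Beh}. The hyperbolic localization theorem of Descombes \cite{Des}, and of Kinjo, Park and Safronov \cite{KPS}, controls the cohomology of $P$ under torus localization and wall crossing. Both operations keep the threefold fixed. This paper treats the basic operation that changes its topology.\medskip

In a conifold transition, disjoint $(-1,-1)$-curves $C_k$ in a threefold $X$ are contracted to the nodes of a threefold $X_0$, which is then smoothed to $X_t$. By Friedman \cite{Fri}, the smoothing is governed by a relation $\sum a_k[C_k]=0$ with all $a_k\neq0$. Numerical curve counts transform simply \cite{LR}, \cite{HL}. After the contribution of the $C_k$ is removed, an invariant of $X_t$ is the sum of the invariants of $X$ over classes that differ by multiples of the $[C_k]$. For Betti numbers such a sum is too large, see Example \ref{exhyp}. We show that it must be replaced by a complex.

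\subsection*{Transitions of quivers with potential}

Let $(Q,W)$ be a finite quiver with a polynomial potential, and $J$ its Jacobi algebra. Let $K$ be a set of vertices with no loops and no arrows between them, and $I$ the set of the other vertices. The simple modules $S_k$, for $k\in K$, are pairwise orthogonal spherical objects of the CY3 category of $(Q,W)$. They play the role of the sheaves $\mO_{C_k}(-1)$. Friedman's relation becomes the choice of nonzero integers $a_k$ with
\begin{equation}\label{friedman}
\sum_{k\in K}a_k\bigl(\#\{k\to i\}-\#\{i\to k\}\bigr)=0\qquad\text{for all }i\in I.
\end{equation}
We call $(Q,W,K,a)$ a \emph{conifold datum}. It is \emph{graded} if the arrows have degrees in $\bN$ such that all oriented cycles have positive degree and $W$ is homogeneous of some degree $w>0$.\medskip

Let $Q'$ be the quiver with vertex set $I$, whose arrows are the arrows $c$ of $Q$ between vertices of $I$ and the paths $i\to k\to j$ with $k\in K$. The paths through $k$ form a matrix $\mu_k$. We view $W$ as a potential on $Q'$, and write $\nu_k=\partial W/\partial\mu_k$ for the matrix of cyclic derivatives. For $t\in\bC$, put
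\begin{equation}\label{Jt}
J_t=\bC Q'\big/\bigl(\partial_cW,\ \ \mu_k\nu_k-a_kt,\ \ \nu_k\mu_k-a_kt\bigr).
\end{equation}
The algebra $J_0$ is the subalgebra of $J$ spanned by the paths with both ends in $I$. The triple $(J,J_0,J_t)$ is the algebraic form of $(X,X_0,X_t)$. For the resolved conifold, $J_t$ is the coordinate ring of the deformed conifold $\det\mu=t$. Theorem \ref{theogeom} proves the geometric interpretation more generally.\medskip

Fix a dimension vector $0\ne\gamma\in\bN^I$ and a King stability parameter $\zeta\in\bZ^I$ with $\zeta\cdot\gamma=0$. On a representation of $Q'$ of dimension $\gamma$, the matrix $\mu_k$ is a linear map
\[
\mu_k:E_k=\bigoplus_{i\to k}\bC^{\gamma_i}\longrightarrow F_k=\bigoplus_{k\to j}\bC^{\gamma_j}.
\]
We assume that $\dim E_k=\dim F_k=:n_k$ for all $k$, since otherwise $J_t$ has no modules of dimension $\gamma$ for $t\neq0$.\medskip

On the side of the smoothing, let $\mM^t$ be the stack of $\zeta$-semistable $J_t$-modules of dimension $\gamma$. For $t\neq0$ it is the zero locus of the closed one-form
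\begin{equation}\label{omega}
\omega_t=dW-t\,d\log\Theta,\qquad\Theta=\prod_k\det(\mu_k)^{a_k},
\end{equation}
where we write $W$ for $\tr W$. This presentation defines its DT sheaf $P$.\medskip

On the side of the resolution, extend $\zeta$ by zero on $K$. For $m=(m_k)$ with $0\le m_k\le n_k$, let $\mR_m$ be the stack of $\zeta$-semistable $J$-modules of dimension $(\gamma,(n_k-m_k)_k)$ that have no quotient isomorphic to an $S_k$. It is a critical locus, so it also carries a DT sheaf $P$.

\subsection*{Hecke operators}

Surjections of modules with kernel $S_k$ give a correspondence between $\mR_m$ and $\mR_{m+1_k}$. It induces two operators $e_k$ and $f_k$, both of cohomological degree one, on
\[
\mathbf H=\bigoplus_m\bH^\bullet(\mR_m,P).
\]
The operator $e_k$ raises $m_k$ and $f_k$ lowers it. They are defined in Section \ref{sectdet}. The signs in Friedman's relation select
\begin{equation}\label{x}
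x=\sum_{a_k>0}e_k+\sum_{a_k<0}f_k,\qquad x^2=0.
\end{equation}
We write $\DS_x(\mathbf H)=\ker x/\mathrm{im}\,x$. This is the reduction of Duflo and Serganova \cite{DS} along an odd operator of square zero. It is graded by the cohomological degree.

\subsection*{The main result: stacky version}

\begin{theorem}[Theorem \ref{theostack}]
Consider a conifold datum, and $\gamma,\zeta$ as above.
\begin{enumerate}
\item[$i)$] Suppose that the datum is graded and that the good moduli space of $\mM^0$ is proper. Then, for every $t\neq0$ and $i\in\bZ$,
\[
\dim\bH^i(\mM^t,P)=\dim\DS^i_x\Bigl(\bigoplus_m\bH^\bullet(\mR_m,P)\Bigr).
\]
\item[$ii)$] For an arbitrary datum, suppose that the family of good moduli spaces of the $\mM^t$ is proper over a neighbourhood of $t=0$. Then $(\mathbf H,x)$ is the first page of a spectral sequence whose limit has dimension $\dim\bH^i(\mM^t,P)$ in degree $i$, for all $t$ outside a countable set.
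\end{enumerate}
\end{theorem}

Say that $\gamma$ is \emph{coprime} if $\zeta\cdot\gamma'\neq0$ for all $0<\gamma'<\gamma$. The stacks then have fine moduli spaces $M^t$ and $R_m$, and the theorem also holds for these. Framed moduli spaces are of this form.

\subsection*{The main result: toric version}

Moduli spaces on a toric threefold are often not proper. Following \cite{Des}, we then use the compactly supported cohomology of the attracting variety of a $\bG_m$-action, denoted by $\bH_+$.

\begin{theorem}[Theorem \ref{theotoric}]
Let $\gamma$ be coprime, and let $\bG_m$ rescale the arrows of $Q$, leaving $W$ and $\Theta$ invariant. Suppose that the datum is graded and that the fixed locus of $M^0$ is proper. Then, for every $t\neq0$ and $i\in\bZ$,
\[
\dim\bH_+^i(M^t,P)=\dim\DS^i_x\Bigl(\bigoplus_m\bH_+^\bullet(R_m,P)\Bigr).
\]
\end{theorem}

These results have two limits. They are equalities of dimensions, and we do not construct a canonical isomorphism or compare Hodge structures. They also use a global potential, so they do not cover projective Calabi-Yau threefolds.

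\subsection*{Application: a refinement of the Li-Ruan formula}

Write $p(M)=\sum_i\dim\bH^i(M,P)\,q^i$, and let $\gamma$ be coprime. Under the properness assumption, Corollary \ref{cormorse} gives, for general $t$,
\[
\sum_mp(R_m)=p(M^t)+(1+q)\,r(q),
\]
where $r$ has nonnegative coefficients. At $q=-1$ this is the numerical formula $DT(M^t)=\sum_mDT(R_m)$. In the graded case, the coefficients of $r$ are the ranks of $x$. In particular the Betti numbers of the smoothing then depend only on the signs of the $a_k$.

\subsection*{Sketch of the proof of the main theorem}

Let $U$ be the smooth moduli space of representations of $Q'$. We extend the constant sheaf from the locus where all $\mu_k$ are invertible. Across $\det\mu_k=0$ we use extension by zero if $a_k>0$, and direct image if $a_k<0$. This gives a perverse sheaf $\mN$ on $U$. The graded pieces of its weight filtration are intersection complexes of determinantal varieties. Their vanishing cycles compute the DT cohomology of the $R_m$, and the extension classes between them add up to $x$.\medskip

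It remains to compare the vanishing cohomology of $\mN$ with the DT cohomology of $M^t$. We use the logarithmic de Rham complex twisted by $e^{W/\hbar}\Theta^{-t/\hbar}$. Properness makes its cohomology finitely generated over a ring of series in $t$ and $\hbar$, and we compute its generic rank twice. Specializing $t$ to a nonzero constant gives the DT cohomology of $M^t$. Specializing $t/\hbar$ to a negative integer gives the vanishing cohomology of $\mN$.

\subsection*{Content}

Section \ref{sectdet} defines the Hecke operators and the sheaf $\mN$. Section \ref{sectdr} contains the two specializations. Section \ref{secthyp} computes the hyperbolic localization of $\mN$. Section \ref{sectmain} deduces the main theorems. Section \ref{sectapp} shows that $J_t$ describes a smoothing of a nodal threefold, and gives numerical consequences and examples.

\subsection*{Relations to other works}

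The numerical transition formula is due to Li and Ruan \cite{LR} for Gromov-Witten invariants, and Hu and Li \cite{HL} studied the DT version. To our knowledge, no formula for DT cohomology was known. See \cite[Section 8]{Sze} for the difficulties that arise even under smooth deformations.\medskip

Several of the ideas come from physics. Greene, Morrison and Strominger \cite{GMS} interpret the transition as a condensation of the states $S_k$. Deformations such as \eqref{Jt}, and logarithms of determinants in the potential, are standard in gauge theory, see \cite{KlS}, \cite{FHSU} and, for the noncommutative conifold, \cite{Wij}. The substitution $t=\lambda\hbar$ is the 't Hooft relation of large $N$ duality \cite{GV}. Gukov and Sto\v{s}i\'c \cite{GSt} proposed that closed BPS states act as differentials on knot homology. Operators like $e_k$ and $f_k$ appear as odd generators of quiver Yangians \cite{LY}, \cite{RSYZ}.\medskip

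The main inputs are the comparison theorems of Sabbah and Saito \cite{SS} and of Gunningham and Safronov \cite{GS}, the results of Raicu \cite{Rai} and of Perlman and Raicu \cite{PR} on the determinant, and the purity theorem of \cite{DMSS}. The mixed extension defining $\mN$ is modelled on Deligne's fibre functor for perverse sheaves on $\bG_m$ \cite{Kat}. Twisted de Rham complexes of closed one-forms are studied in general by Kontsevich and Soibelman \cite{KS2}. Example \ref{exhyp} recovers a count of Varchenko \cite{Var} and of Orlik and Terao \cite{OT}.

\section{Determinantal toolbox}\label{sectdet}

\subsection{Vanishing cycles}

For a regular function $W$, we write $\phi_W$ for the sum of the vanishing cycle functors at all critical values, normalized to be exact for the perverse $t$-structure. It commutes with proper direct image and smooth pullback. It lifts to a functor from mixed Hodge modules to monodromic mixed Hodge modules \cite{KS1}, \cite{DM}. If $Y$ is smooth, the DT sheaf of the critical locus of $W:Y\to\bA^1$ is $P=\phi_W\bQ_Y[\dim Y]$.\medskip

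Let $\omega$ be a closed one-form on a smooth variety $Y$, with zero scheme $Z$. Near each point of $Z$ it has a unique holomorphic primitive vanishing on $Z^{red}$. These primitives glue to a function $F$ on an analytic neighbourhood of $Z$. Then $P=\phi_F\bQ[\dim Y]$ is the DT sheaf of the d-critical scheme $Z$, oriented by the canonical bundle of $Y$ \cite{BBDJS}. On quotient stacks we use the equivariant versions of these sheaves.\medskip

We need the following purity theorem.

\begin{theorem}[{\cite[Section 3]{DMSS}}]\label{theopure}
Let $Y$ be a smooth quasi-projective variety with a $\bG_m$-action, such that the fixed locus is proper and $\lim_{z\to0}z\cdot y$ exists for all $y$. Let $W$ be homogeneous of positive degree, with proper critical locus. Then $\bH^i(Y,\phi_W\bQ_Y)$ is pure of weight $i$.
\end{theorem}

\subsection{Hecke operators on square matrices}

Let $H=\GL_n\times\GL_n$ act on $\Mat_n$ by left and right multiplication. For $0\le m\le n$, put
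\[
Y_m=\{(\mu,L)\ :\ \mu\in\Mat_n,\ L\subset\ker\mu,\ \dim L=m\}.
\]
This is a vector bundle over a Grassmannian, of dimension $n^2-m^2$. The fibre of $\pi_m:Y_m\to\Mat_n$ over a matrix of corank $c>m$ has dimension $m(c-m)<(c^2-m^2)/2$. Hence $\pi_m$ is a small resolution of its image, and
\[
I_m=\pi_{m*}\bQ[\dim Y_m]
\]
is the intersection complex of the locus of corank at least $m$.\medskip

By \cite[Section 8.6]{CG}, both $\Hom(I_m,I_{m+1}[1])$ and $\Hom(I_{m+1},I_m[1])$ are identified with the Borel-Moore homology of $Y_m\times_{\Mat_n}Y_{m+1}$ in degree $2(n^2-m^2-m-1)$. The same holds $H$-equivariantly. In this fibre product, the locus where $\dim(L+L')=m+1+s$ has dimension
\[
n^2-m^2-m-1-s-s^2 .
\]
So these Hom spaces are one-dimensional, spanned by the class of the Hecke correspondence $\{L\subset L'\}$. We denote the resulting equivariant morphisms by
\[
e:I_m\to I_{m+1}[1],\qquad f:I_{m+1}\to I_m[1].
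\]

\begin{lemma}\label{lemweight}
Let $j:\GL_n\to\Mat_n$ be the inclusion. Up to Tate twists, the nonzero graded pieces of the weight filtrations are
\[
\gr_{n^2+m}j_*\bQ[n^2]\simeq I_m,\qquad\gr_{n^2-m}j_!\bQ[n^2]\simeq I_m,\qquad 0\le m\le n.
\]
These isomorphisms can be chosen so that the extension classes between consecutive pieces are $f$ for $j_*$ and $e$ for $j_!$.
\end{lemma}

\begin{proof}
The graded pieces of $j_*\bQ[n^2]$ are computed in \cite[Theorem 1.3]{PR}. The extension between two consecutive pieces does not split, by \cite[Theorem 1.1]{Rai} as recalled in \cite[Section 2.4]{PR}. Its class is therefore a nonzero multiple of $f$. Rescaling the isomorphisms by induction on $m$, we make all these multiples equal to one. The sheaf $j_!\bQ[n^2]$ is the Verdier dual, so it has the stated graded pieces and nonsplit extensions, and the same argument applies to it.
\end{proof}

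\subsection{Conifold charts and the limit sheaf}

\begin{definition}
A \emph{conifold chart} consists of:
\begin{itemize}
\item a reductive group $G$ and a representation $V=V'\oplus\bigoplus_{k\in K}\Hom(E_k,F_k)$, where $E_k$ and $F_k$ are representations of the same dimension $n_k$;
\item a $G$-invariant open subset $V^s\subset V$ such that the stack $U=[V^s/G]$ is a quasi-projective variety;
\item a $G$-invariant polynomial $W$ on $V$;
\item nonzero integers $a_k$ such that $\Theta=\prod_k\det(\mu_k)^{a_k}$ is $G$-invariant.
\end{itemize}
Here $(v',(\mu_k))$ denotes a point of $V$.
\end{definition}

Write $dW=\partial_{v'}W\,dv'+\sum_k\tr(\nu_k\,d\mu_k)$, with $\nu_k\in\Hom(F_k,E_k)$. Let $M\subset U\times\bA^1$ be the closed subscheme defined by
\begin{equation}\label{eqM}
\partial_{v'}W=0,\qquad\mu_k\nu_k=a_kt,\qquad\nu_k\mu_k=a_kt,
\end{equation}
and let $M^t$ be its fibre at $t$. Let $D_\pm\subset U$ be the union of the divisors $\det\mu_k=0$ with $\pm a_k>0$, and put $U^\circ=U\setminus(D_+\cup D_-)$. On $U^\circ$ the form \eqref{omega} is
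\[
\omega_t=\partial_{v'}W\,dv'+\sum_k\tr\bigl((\nu_k-a_kt\,\mu_k^{-1})\,d\mu_k\bigr).
\]
For $t\neq0$, its zero scheme is $M^t$.\medskip

We call \emph{basic vector fields} the constant vector fields along $V'$ and the vector fields $\mu_k\mapsto\xi\mu_k$ and $\mu_k\mapsto\mu_k\xi$ on $V$. The contractions of $\omega_t$ with them are
\begin{equation}\label{contract}
\partial_{v'}W,\qquad\tr\xi(\mu_k\nu_k-a_kt),\qquad\tr\xi(\nu_k\mu_k-a_kt).
\end{equation}

The map $U\to\prod_k[\Mat_{n_k}/\GL_{n_k}^2]$ is smooth. For $m=(m_k)$, pulling back $\prod_kY_{m_k}$ gives a smooth variety with a projective map to $U$. We denote it again by $\pi_m:Y_m\to U$, and put $I_m=\pi_{m*}\bQ[\dim Y_m]$. The morphisms $e$ and $f$ in the $k$-th factor give
\[
e_k:I_m\to I_{m+1_k}[1],\qquad f_k:I_{m+1_k}\to I_m[1].
\]
Let $R_m\subset Y_m$ be the critical locus of $W\circ\pi_m$. Since $\pi_m$ is proper,
\[
\bH^\bullet(U,\phi_WI_m)=\bH^\bullet(R_m,P).
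\]
So $e_k$ and $f_k$ act on $\bigoplus_m\bH^\bullet(R_m,P)$, and we define $x$ by \eqref{x}. These definitions also make sense when $[V^s/G]$ is only a stack.\medskip

The basic vector fields lift to $V'\times\prod_kY_{m_k}$. Hence \eqref{contract}, at $t=0$, gives
\begin{equation}\label{support}
\pi_m(R_m)\subset M^0 .
\end{equation}

\begin{definition}
The \emph{limit sheaf} $\mN$ of the chart is the pullback to $U$ of the exterior product of the sheaves $j_!\bQ$, for $a_k>0$, and $j_*\bQ$, for $a_k<0$. We shift it so that it is perverse.
\end{definition}

Consider the inclusions $j^-:U^\circ\to U\setminus D_+$ and $j^+:U\setminus D_+\to U$. By the K\"unneth formula,
\[
\mN=j^+_!j^-_*\bQ[\dim U].
\]
For the same reason, the $*$-restriction of $\mN$ to $D_+$ and its $!$-restriction to $D_-$ both vanish.

\begin{proposition}\label{propss}
Let $T^\bullet$ be one of the functors $\bH^\bullet(U,\phi_W-)$ and $\bH_c^\bullet(U',\eta^*\phi_W-)$, where $\eta:U'\to U$ is a morphism of varieties. There is a spectral sequence with first page $(\bigoplus_mT^\bullet(I_m),x)$ converging to $T^\bullet(\mN)$. In particular $x^2=0$. If every $T^i(I_m)$ is pure of weight $i+\dim Y_m$, then
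\[
\dim T^i(\mN)=\dim\DS^i_x\Bigl(\bigoplus_mT^\bullet(I_m)\Bigr).
\]
\end{proposition}

\begin{proof}
The weight filtration of $\mN$ is the product of the filtrations of Lemma \ref{lemweight}. Its associated graded is therefore $\bigoplus_mI_m$, with a Tate twist of $I_m$ in weight $\dim U-\sum_k\mathrm{sgn}(a_k)m_k$. The connecting morphism $\gr_l\mN\to\gr_{l-1}\mN[1]$ is the sum of the connecting morphisms of the factors, which is $x$. Applying $T^\bullet$ gives the spectral sequence.\medskip

The $r$-th differential is a morphism of monodromic mixed Hodge structures from a subquotient of $T^i(\gr_l\mN)$ to a subquotient of $T^{i+1}(\gr_{l-r}\mN)$. Under the purity assumption these have weights $i+l$ and $i+1+l-r$. So the differential vanishes for $r\geq2$.
\end{proof}

\section{The twisted de Rham complex in two parameters}\label{sectdr}

\subsection{Recollection on formal twisted de Rham complexes}

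For a sheaf $\mathcal F$, write $\mathcal F((\hbar))=\mathcal F[[\hbar]][\hbar^{-1}]$. We use an algebraic and an analytic comparison theorem.

\begin{theorem}[{\cite[Theorems 1 and 3]{SS}}]\label{theoSS}
Let $W$ be a regular function on a smooth variety $Y$. Let $\mathcal E$ be an algebraic regular holonomic $\mD_Y$-module, with analytic de Rham complex $\mathrm{DR}(\mathcal E)$. Equip $\mO_Y((\hbar))$ with the connection $d+dW/\hbar$. Then
\[
\dim_{\bC((\hbar))}\bH^i\bigl(Y,\mathrm{DR}^{alg}(\mathcal E\otimes_{\mO_Y}\mO_Y((\hbar)))\bigr)=\dim_\bC\bH^i\bigl(Y,\phi_W\mathrm{DR}(\mathcal E)\bigr).
\]
\end{theorem}

\begin{theorem}[{\cite[Introduction and Section 5.2]{GS}}]\label{theoGS}
Let $F$ be a holomorphic function on a complex manifold $Y$. On $F^{-1}(0)$ there is an isomorphism of perverse sheaves
\[
\bigl(\Omega^\bullet_Y((\hbar)),d+dF/\hbar\bigr)[\dim Y]\simeq\phi_F\bQ[\dim Y]\otimes_\bQ\bC((\hbar)).
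\]
\end{theorem}

\subsection{A complex with finitely generated cohomology}

For the rest of this section, fix a conifold chart such that $M$ is proper over an affine open neighbourhood $B=\mathrm{Spec}\,A$ of $0\in\bA^1$. Put $u=\dim U$.\medskip

For each $k$, choose a $\GL_{n_k}^2$-equivariant log resolution of the divisor $\det=0$ in $\Mat_{n_k}$ which is an isomorphism over $\GL_{n_k}$. Pull back their product to $U$. This gives a projective map $\rho:\tilde U\to U$ from a smooth variety, which is an isomorphism over $U^\circ$. The complement $\tilde D$ of $U^\circ$ in $\tilde U$ is a normal crossing divisor.\medskip

Because we use a product of resolutions, the divisors $\tilde D_\pm=\rho^{-1}(D_\pm)$ have no common component. The function $\Theta$ has a zero along every component of $\tilde D_+$ and a pole along every component of $\tilde D_-$.\medskip

The form $\omega_t$ is a section of $\Omega^1_{\tilde U}(\log\tilde D)$ depending on $t$. Let $\tilde Z\subset\tilde U\times B$ be its zero locus.

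\begin{lemma}\label{lemproper}
The map $\tilde Z\to B$ is proper. For $t\neq0$ its fibre is $M^t\subset U^\circ$.
\end{lemma}

\begin{proof}
By equivariance, the basic vector fields lift to logarithmic vector fields on $V^s\times_U\tilde U$. So the functions \eqref{contract} vanish over $\tilde Z$. Thus $\tilde Z$ is a closed subset of the preimage of $M$, which is proper over $B$. For $t\neq0$, the residue of $\omega_t$ along each component of $\tilde D$ is a nonzero constant, so $\omega_t$ has no zero on $\tilde D$.
\end{proof}

Define a complex of $A[[\hbar]]$-modules
\[
C=R\Gamma\Bigl(\tilde U\times B,\ \bigl(\Omega^\bullet_{\tilde U\times B/B}(\log\tilde D)[[\hbar]],\ \hbar d+\omega_t\wedge\bigr)\Bigr).
\]
We represent it by the \v{C}ech complex of a finite affine cover of $\tilde U$. This is a bounded complex whose terms have the form $(E\otimes_\bC A)[[\hbar]]$, with $E$ a vector space.

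\begin{lemma}\label{lemfinite}
The $A[[\hbar]]$-modules $H^i(C)$ are finitely generated.
\end{lemma}

\begin{proof}
The complex $C/\hbar$ computes the hypercohomology of the Koszul complex of $\omega_t$. The cohomology sheaves of this Koszul complex are coherent and supported on $\tilde Z$. By Lemma \ref{lemproper}, $C/\hbar$ has finitely generated cohomology over the regular ring $A$, so it is perfect. The terms of $C$ are $\hbar$-adically complete and have no $\hbar$-torsion. By the derived Nakayama lemma, $C$ is perfect over the Noetherian ring $A[[\hbar]]$.
\end{proof}

Let $b^i$ be the generic rank of $H^{i+u}(C)$ over the domain $A[[\hbar]]$. We consider two kinds of homomorphisms $A[[\hbar]]\to\bC[[\hbar]]$:
\[
\sigma_c:t\mapsto c\quad(c\in B),\qquad\qquad\tau_\lambda:t\mapsto\lambda\hbar\quad(\lambda\in\bC).
\]
The second is defined because $A\subset\bC[[t]]$. Put
\begin{align*}
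C_c&=R\Gamma\bigl(\tilde U,(\Omega^\bullet(\log\tilde D)[[\hbar]],\ \hbar d+\omega_c\wedge)\bigr),\\
C'_\lambda&=R\Gamma\bigl(\tilde U,(\Omega^\bullet(\log\tilde D)[[\hbar]],\ \hbar d+(dW-\lambda\hbar\,d\log\Theta)\wedge)\bigr).
\end{align*}

\begin{lemma}\label{lemgeneric}
For all but finitely many $c$ and $\lambda$, and for all $i$, the $\bC((\hbar))$-vector spaces $H^{i+u}(C_c)[\hbar^{-1}]$ and $H^{i+u}(C'_\lambda)[\hbar^{-1}]$ have dimension $b^i$.
\end{lemma}

\begin{proof}
The elements $t-c$ and $t-\lambda\hbar$ act injectively on $(E\otimes A)[[\hbar]]$, with quotient $E[[\hbar]]$. Indeed this holds modulo each power of $\hbar$, and one passes to the limit. So $C_c$ and $C'_\lambda$ are the derived base changes of $C$ along $\sigma_c$ and $\tau_\lambda$.\medskip

By Lemma \ref{lemfinite}, there is a nonzero $g\in A[[\hbar]]$ such that all $H^i(C)[g^{-1}]$ are free. It is therefore enough that $\sigma_c(g)\neq0$ and $\tau_\lambda(g)\neq0$. The first holds unless $c$ is a zero of the lowest nonzero $\hbar$-coefficient of $g$. The second holds unless the lowest homogeneous part of $g\in\bC[[t,\hbar]]$ vanishes at $(\lambda,1)$.
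\end{proof}

\subsection{The two specializations}

\begin{proposition}\label{propsmoothing}
For $c\in B\setminus\{0\}$, the dimension of $H^{i+u}(C_c)[\hbar^{-1}]$ is $\dim\bH^i(M^c,P)$.
\end{proposition}

\begin{proof}
Let $Y\subset U^\circ$ be an analytic neighbourhood of $M^c$ on which $\omega_c=dF$, with $F=0$ on $(M^c)^{red}$. Put $\mathcal K=(\Omega^\bullet_Y[[\hbar]],\hbar d+dF\wedge)$, and consider the restriction map
\[
C_c\to R\Gamma(Y,\mathcal K).
\]
Modulo $\hbar$, the two sides are the algebraic and analytic hypercohomology of a Koszul complex. By Lemma \ref{lemproper}, its cohomology sheaves are coherent with support in the proper scheme $M^c$. So the map is an isomorphism modulo $\hbar$, by GAGA. Both sides are derived $\hbar$-complete, hence it is an isomorphism.\medskip

Outside $M^c$, the complex $\mathcal K$ is complete and acyclic modulo $\hbar$, so it is acyclic. Since $M^c$ is compact, inverting $\hbar$ commutes with taking the hypercohomology of $\mathcal K$. We conclude by Theorem \ref{theoGS}.
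\end{proof}

\begin{proposition}\label{proplimit}
For every integer $\lambda<0$, the dimension of $H^{i+u}(C'_\lambda)[\hbar^{-1}]$ is $\dim\bH^i(U,\phi_W\mN)$.
\end{proposition}

\begin{proof}
Consider the complex of meromorphic forms
\[
\mL^\bullet=\Theta^{-\lambda}\,\Omega^\bullet_{\tilde U}(\log\tilde D),
\]
with the de Rham differential. We have $d(\Theta^{-\lambda}\alpha)=\Theta^{-\lambda}(d\alpha-\lambda\,d\log\Theta\wedge\alpha)$. So multiplication by $\Theta^{-\lambda}$ identifies the cohomology of $C'_\lambda[\hbar^{-1}]$ with the hypercohomology of $(\mL^\bullet((\hbar)),d+dW/\hbar)$.\medskip

In local analytic coordinates, $\mL^\bullet$ is an exterior product of ordinary de Rham complexes and of complexes
\begin{equation}\label{onevar}
z^l\mO\xrightarrow{\ d\ }z^l\mO\,\frac{dz}{z}.
\end{equation}
Here $l\geq1$ along $\tilde D_+$ and $l\le-1$ along $\tilde D_-$. The complex \eqref{onevar} is the extension by zero of the constant sheaf from $z\neq0$ if $l\geq1$, and its derived direct image if $l\le0$. Hence the analytification of $\mL^\bullet$ is $\tilde\jmath^+_!\tilde\jmath^-_*\bC$, where $\tilde\jmath^\pm$ are the inclusions in $\tilde U$ analogous to $j^\pm$.\medskip

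The induced complex of right $\mD$-modules $\mL^\bullet\otimes_\mO\mD[u]$ is locally the Koszul complex of operators $z\partial_z+\mathrm{const}$ and $\partial_z$ in distinct variables. It is therefore a locally free resolution of a holonomic module $\mathcal E$, whose de Rham complex is $\mL^\bullet[u]$. The composition factors of $\mathcal E$ are the direct images of the trivial connections on the closed strata of $(\tilde U,\tilde D)$, so $\mathcal E$ is regular.\medskip

Tensor this resolution over $\mD$ with $(\mO((\hbar)),d+dW/\hbar)$, which is flat over $\mO$. This shows that $(\mL^\bullet((\hbar)),d+dW/\hbar)[u]$ is the algebraic de Rham complex of $\mathcal E\otimes_\mO\mO((\hbar))$. By Theorem \ref{theoSS}, the dimension we want is that of
\[
\bH^i\bigl(\tilde U,\phi_{W\circ\rho}\,\tilde\jmath^+_!\tilde\jmath^-_*\bQ[u]\bigr).
\]
Since $\rho$ is proper, $\rho_*$ commutes with vanishing cycles, and $\rho_*\tilde\jmath^+_!\tilde\jmath^-_*\bQ[u]=\mN$.
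\end{proof}

\begin{theorem}\label{theochart}
Consider a conifold chart such that $M$ is proper over a neighbourhood of $0\in\bA^1$. For all but finitely many $t$, and for all $i$,
\[
\dim\bH^i(M^t,P)=\dim\bH^i(U,\phi_W\mN).
\]
\end{theorem}

\begin{proof}
There are infinitely many negative integers, so Lemma \ref{lemgeneric} applies to one of them. By Propositions \ref{propsmoothing} and \ref{proplimit}, both sides equal $b^i$.
\end{proof}

\section{Hyperbolic localization of the limit sheaf}\label{secthyp}

Consider a conifold chart with an action of $\bG_m$ on $V'$, $E_k$ and $F_k$ commuting with $G$. Suppose that it preserves $V^s$, $W$ and $\Theta$. We have the attracting and repelling correspondences
\[
U^{\bG_m}\xleftarrow{\ p^\pm\ }U^\pm\xrightarrow{\ \eta^\pm\ }U .
\]
On equivariant complexes, the hyperbolic localization $h=p^+_!(\eta^+)^*$ is isomorphic to $p^-_*(\eta^-)^!$ by \cite{Bra}, and it commutes with $\phi_W$ by \cite{Ric}. For $Z=M^t$ or $Z=R_m$, put
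\[
\bH^\bullet_+(Z,P)=\bH^\bullet_c(Z\times_UU^+,P).
\]
Note that $M^t\times_UU^+$ is the attracting variety of $M^t$.\medskip

The fixed locus of $U$ is a finite disjoint union of varieties $U_\chi=(V^s)^\chi/G^\chi$. Here $\chi:\bG_m\to G\times\bG_m$ runs over conjugacy classes of cocharacters lifting the identity of $\bG_m$, and $G^\chi$ is the centralizer. The points of $U^\pm$ over $U_\chi$ are represented by the vectors $v$ such that $\lim_{z\to0}\chi(z)^{\pm1}v$ exists in $(V^s)^\chi$, see \cite[Section 3.1]{Des}. Let $\Ind_\chi$ be the number of positive weights minus the number of negative weights in the tangent bundle of $U$ along $U_\chi$.\medskip

Call $\chi$ \emph{balanced} if no $\det\mu_k$ vanishes identically on $V^\chi$. Equivalently, the weight spaces $E_{k,l}$ and $F_{k,l}$ have the same dimension for all $k$ and $l$. In this case $U_\chi$ is again a conifold chart. Its matrices are the diagonal blocks $\mu_{k,l}$ of the $\mu_k$, and $a_{k,l}=a_k$. Let $\mN_\chi$ be its limit sheaf. Since $W$ is invariant, its derivatives in the directions of nonzero weight vanish on $V^\chi$. So the scheme \eqref{eqM} of this chart is $M\cap(U_\chi\times\bA^1)$.

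\begin{lemma}\label{lemhyp}
The restriction of $h\mN$ to $U_\chi$ is $\mN_\chi[-\Ind_\chi]$ if $\chi$ is balanced, and zero otherwise.
\end{lemma}

\begin{proof}
Define $w_k$ by $\det(\chi(z)\mu_k)=z^{w_k}\det\mu_k$. Since $\Theta$ is invariant, $\sum_ka_kw_k=0$. Over $U_\chi$, the section $\det\mu_k$ behaves as follows:
\begin{itemize}
\item if $w_k<0$, it vanishes on $U^+$;
\item if $w_k>0$, it vanishes on $U^-$;
\item if $w_k=0$, its zero locus in $U^\pm$ is the preimage of its zero locus in $U_\chi$.
\end{itemize}

Suppose that some weight $w_k$ is nonzero. Then $a_kw_k<0$ for some $k$. If $a_k>0$, the attracting variety maps to $D_+$, so $(\eta^+)^*\mN=0$ over $U_\chi$. If $a_k<0$, the repelling variety maps to $D_-$, so $(\eta^-)^!\mN=0$ over $U_\chi$. In both cases $h\mN$ vanishes on $U_\chi$.\medskip

Suppose that all $w_k$ are zero and that some $\det\mu_k$ vanishes on $V^\chi$. It then vanishes on both $U^+$ and $U^-$. One of the two arguments above applies, according to the sign of $a_k$.\medskip

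In the remaining case, $\chi$ is balanced. Over $U_\chi$, the preimages of $D_+$ and $D_-$ in $U^\pm$ are pulled back from $U_\chi$. By base change, $h=p^+_!(\eta^+)^*$ commutes with $j^+_!$, and $h=p^-_*(\eta^-)^!$ commutes with $j^-_*$. On the smooth variety $U^\circ$ the map $p^+$ is an affine bundle, so $h\,\bQ[\dim U]=\bQ[\dim U_\chi-\Ind_\chi]$ on $U_\chi\cap U^\circ$. The result follows.
\end{proof}

\begin{theorem}\label{theocharttoric}
Suppose that $M^{\bG_m}$ is proper over a neighbourhood of $0\in\bA^1$. For all but finitely many $t$, and for all $i$,
\[
\dim\bH^i_+(M^t,P)=\dim\bH^i_c\bigl(U^+,(\eta^+)^*\phi_W\mN\bigr).
\]
\end{theorem}

\begin{proof}
Let $t\neq0$. The d-critical structure of $M^t$ is invariant and its orientation is equivariant. By \cite[Theorem 1.1]{Des}, the hyperbolic localization of its DT sheaf is the DT sheaf of the fixed locus, shifted by the index. Here the index on $M^t\cap U_\chi$ is $\Ind_\chi$, and the induced orientation is the canonical bundle of $U_\chi$. Since $M^t\subset U^\circ$, only balanced cocharacters occur. Thus
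\[
\bH^i_+(M^t,P)=\bigoplus_{\chi\text{ balanced}}\bH_c^{i-\Ind_\chi}(M^t\cap U_\chi,P).
\]
On the other hand, $h$ commutes with $\phi_W$, so Lemma \ref{lemhyp} gives
\[
\bH^i_c\bigl(U^+,(\eta^+)^*\phi_W\mN\bigr)=\bigoplus_{\chi\text{ balanced}}\bH_c^{i-\Ind_\chi}(U_\chi,\phi_W\mN_\chi).
\]
The scheme $M^t\cap U_\chi$ is proper for general $t$. By \eqref{support}, the sheaf $\phi_W\mN_\chi$ is supported on the proper scheme $M^0\cap U_\chi$. So we may drop the compact supports, and apply Theorem \ref{theochart} to each chart $U_\chi$.
\end{proof}

\section{Conifold transitions in DT theory}\label{sectmain}

\subsection{From quivers to charts}

Consider a conifold datum and $\gamma,\zeta$ as in the introduction. Let $V$ be the space of representations of $Q'$ of dimension $\gamma$, acted on by $\GL_\gamma=\prod_i\GL_{\gamma_i}$. It decomposes as $V'\oplus\bigoplus_k\Hom(E_k,F_k)$. Condition \eqref{friedman} says that $\Theta$ is invariant, and the equations \eqref{eqM} are the relations of $J_t$.\medskip

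A representation of $Q$ is a point of $V$ together with a factorization of each $\mu_k$ through the vector space at $k$. It is $\zeta$-semistable if and only if that point is. Indeed $\zeta$ vanishes on $K$, and every subrepresentation for $Q'$ extends to one for $Q$. It has no quotient $S_k$ if and only if the map from $E_k$ to the space at $k$ is onto. The factorization is then determined by the kernel $L_k\subset\ker\mu_k$ of this map. Hence $\mR_m$ is the critical locus of $W$ on the stack $Y_m$ over $[V^{ss}/\GL_\gamma]$, and Section \ref{sectdet} defines the operators $e_k$ and $f_k$ on $\mathbf H$.\medskip

If $\gamma$ is coprime, it is indivisible, so $\GL_\gamma$ has a character of weight one on the scalars. The kernel $G$ of this character acts freely on $V^{ss}$. This gives a conifold chart whose schemes $M^t$ and $R_m$ are the fine moduli spaces.\medskip

For general $\gamma$ we use framings. For $r\geq1$, let $U_r$ be the quotient by $\GL_\gamma$ of the set of pairs $(v,s)$ with $v\in V^{ss}$ and $s\in\bigoplus_i\Hom(\bC^r,\bC^{\gamma_i})$, such that the image of $s$ lies in no proper subrepresentation on which $\zeta$ vanishes. By \cite{ER}, the action is free and $U_r$ is projective over $V^{ss}/\!/\GL_\gamma$. It is a conifold chart, with the framing included in $V'$. Its schemes $M^t_r$ and $R_{m,r}$ are the pullbacks of $\mM^t$ and $\mR_m$ along the smooth map $q_r:U_r\to[V^{ss}/\GL_\gamma]$.

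\begin{lemma}\label{lemgraded}
Suppose that the datum is graded, and let $U$ be one of these charts.
\begin{enumerate}
\item[$i)$] The dimensions of $\bH^i(M^t,P)$ do not depend on $t\neq0$.
\item[$ii)$] If $M^0$ is proper, then $M$ is proper over $\bA^1$.
\item[$iii)$] If $M^0$ is proper, then $\bH^i(U,\phi_WI_m)$ is pure of weight $i+\dim Y_m$.
\end{enumerate}
Given a rescaling of the arrows that preserves $W$ and $\Theta$, the same holds with $\bH_+$ in place of $\bH$, and with $M^0$ and $M$ replaced by their fixed loci.
\end{lemma}

\begin{proof}
The degrees define an action of $\bG_m$ on $U\times\bA^1$, with $t$ of degree $w$. We call it the grading action. It preserves $M$ and carries the forms $\omega_t$, for $t\neq0$, to scalar multiples of each other. This gives $i)$.\medskip

The variety $U$ is projective over $V/\!/\GL_\gamma$, which is a positively graded cone because oriented cycles have positive degree. The image of $M$ in $V/\!/\GL_\gamma\times\bA^1$ is a closed cone. If $M^0$ is proper, the fibre of this cone over $t=0$ is at most the origin. The cone is then finite over $\bA^1$ by the graded Nakayama lemma. This gives $ii)$.\medskip

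By \eqref{support}, $R_m$ is proper. Theorem \ref{theopure}, for the grading action on $Y_m$, gives $iii)$.\medskip

A rescaling of the arrows commutes with the grading action, so the proofs of $i)$ and $ii)$ apply unchanged in the last case. For $iii)$, the variety $Y_m$ is quasi-projective, so $R_m\times_UU^+$ has a filtration by closed subsets whose strata are the components of the attracting variety of $R_m$. By \cite[Theorem 1.1]{Des}, the compactly supported cohomology of $P$ on a stratum is the DT cohomology of a fixed component, up to a shift and a twist that preserve purity. These are pure, by Theorem \ref{theopure} applied to the fixed locus in $Y_m$. Purity passes to the total space by the long exact sequences.
\end{proof}

\subsection{The transition formula}

\begin{theorem}\label{theostack}
Consider a conifold datum, and $\gamma,\zeta$ as in the introduction.
\begin{enumerate}
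\item[$i)$] If the datum is graded and the good moduli space of $\mM^0$ is proper, then $\dim\bH^i(\mM^t,P)=\dim\DS_x^i(\mathbf H)$ for all $t\neq0$ and all $i$.
\item[$ii)$] If the family of good moduli spaces of the $\mM^t$ is proper over a neighbourhood of $0$, then $(\mathbf H,x)$ is the first page of a spectral sequence whose limit has dimension $\dim\bH^i(\mM^t,P)$ in degree $i$, for all $t$ outside a countable set.
\end{enumerate}
If $\gamma$ is coprime, both statements also hold for the fine moduli spaces $M^t$ and $R_m$, and the exceptional set in $ii)$ is finite.
\end{theorem}

\begin{proof}
For a conifold chart, statement $ii)$ with a finite exceptional set is Proposition \ref{propss} combined with Theorem \ref{theochart}. For the charts above, statement $i)$ then follows from Lemma \ref{lemgraded}. This proves the coprime case. It also proves both statements for each $U_r$, because $U_r$ is projective over $V^{ss}/\!/\GL_\gamma$.\medskip

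We pass from $U_r$ to the stack. The map $q_r$ is the composition of an open immersion and a vector bundle. For fixed $v$, the excluded framings form a union of linear subspaces of codimension at least $r$. These subspaces are parametrized by subvarieties of products of Grassmannians that do not depend on $r$. So the codimension of the excluded set in each fibre tends to infinity with $r$, uniformly in $v$.\medskip

It follows that, for a bounded constructible complex $\mathcal F$ on $[V^{ss}/\GL_\gamma]$ and any $i_0$, pullback gives an isomorphism
\[
\bH^i([V^{ss}/\GL_\gamma],\mathcal F)\simeq\bH^i(U_r,q_r^*\mathcal F)\qquad\text{for }i\le i_0\text{ and }r\gg0.
\]
We apply this to the DT sheaf of $\mM^t$, to the sheaves $\phi_WI_m$, and to $\phi_W\mN$ with its filtration. Their pullbacks are the corresponding sheaves on $U_r$, up to the same shift by the relative dimension. The pullback also respects $e_k$ and $f_k$. So, in any bounded range of degrees, the statements for the stack follow from those for $U_r$ with $r$ large. Each $r$ excludes finitely many values of $t$.
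\end{proof}

\begin{theorem}\label{theotoric}
Let $\gamma$ be coprime, and let $\bG_m$ rescale the arrows of $Q$, leaving $W$ and $\Theta$ invariant. Put $\mathbf H_+=\bigoplus_m\bH^\bullet_+(R_m,P)$.
\begin{enumerate}
\item[$i)$] If the datum is graded and the fixed locus of $M^0$ is proper, then $\dim\bH^i_+(M^t,P)=\dim\DS^i_x(\mathbf H_+)$ for all $t\neq0$ and all $i$.
\item[$ii)$] If $M^{\bG_m}$ is proper over a neighbourhood of $0$, then $(\mathbf H_+,x)$ is the first page of a spectral sequence whose limit has dimension $\dim\bH^i_+(M^t,P)$ in degree $i$, for all but finitely many $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
The weights of the arrows into and out of $k$ define gradings of $E_k$ and $F_k$, so we are in the situation of Section \ref{secthyp}. By proper base change, $\bH^\bullet_+(R_m,P)=\bH^\bullet_c(U^+,(\eta^+)^*\phi_WI_m)$. Statement $ii)$ is Proposition \ref{propss}, with $U'=U^+$, combined with Theorem \ref{theocharttoric}. Statement $i)$ then follows from Lemma \ref{lemgraded}.
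\end{proof}

\section{Applications}\label{sectapp}

\subsection{Smoothing of nodal threefolds}

We show that if $J_0$ is derived equivalent to a nodal threefold in the usual way, then $J_t$ is derived equivalent to a smoothing of it. A tilting bundle is a vector bundle without higher self-extensions that generates the derived category.

\begin{theorem}\label{theogeom}
Let the datum be graded and $\gamma$ coprime. Put $X_t=M^t$, and let $T$ be the tautological bundle on $M$. Assume that:
\begin{enumerate}
\item[$a)$] $X_0$ is an integral threefold with at most nodes, $T|_{X_0}$ is a tilting bundle, and $J_0\to\End(T|_{X_0})$ is an isomorphism;
\item[$b)$] $\rk\mu_k+\rk\nu_k=n_k$ at every smooth point of $X_0$, for all $k$.
\end{enumerate}
Then $M\to\bA^1$ is flat. For $t\neq0$, the fibre $X_t$ is a smooth threefold, and $T|_{X_t}$ is a tilting bundle with endomorphism algebra $J_t$.
\end{theorem}

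Assumption $b)$ says that the $S_k$ are orthogonal to the points of the resolution lying over the smooth locus, as the sheaves $\mO_{C_k}(-1)$ are.

\begin{proof}
Weights refer to the grading action. Every point of $M$ has a limit in $X_0$ under this action. So an invariant closed subset of $M$ that misses $X_0$ is empty.\medskip

\emph{One-forms.} We claim that the smooth locus $X_0^{sm}$ has no nonzero one-form of weight at most zero. Let $X'$ be the blow-up of the nodes. One-forms on $X_0^{sm}$ extend to $X'$, since they extend to the local analytic small resolutions by Hartogs' theorem. Let $X'_{min}$ be the fixed component whose attracting cell is dense. It is projective. On this cell, a form of weight at most zero is pulled back from $X'_{min}$.\medskip

The sheaf $\mO$ is a direct summand of $\mathcal{E}nd(T)$, and nodes are rational singularities, so $H^1(X',\mO)=0$. The Albanese map of $X'_{min}$, composed with the limit map, extends to a morphism on the smooth variety $X'$. Hence $H^1(X',\mO)\to H^1(X'_{min},\mO)$ is onto. So $X'_{min}$ has no one-forms, which proves the claim.\medskip

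\emph{Flatness.} In $T^*U\times\bA^1$, the scheme $M$ is the intersection of the graph of $dW$ with
\[
\Lambda=\Bigl\{\sum_k\tr(\nu'_k\,d\mu_k)\ :\ \mu_k\nu'_k=\nu'_k\mu_k=a_kt\Bigr\}.
\]
Near a point where the ranks add up to $n_k$, we can normalize $\mu_k=\mathrm{diag}(1,\mu'')$. The equations then force $\nu'_k=\mathrm{diag}(a_kt,\nu'')$, with $\nu''$ invertible and $\mu''=a_kt(\nu'')^{-1}$. So, by $b)$, $\Lambda$ is smooth over $\bA^1$ along $X_0^{sm}$. Its fibres are Lagrangian there, because for $t\neq0$ they are graphs of closed forms.\medskip

Along $X_0^{sm}$ the two Lagrangians meet cleanly at $t=0$. The symplectic form, which has weight $w$, identifies the excess bundle with $\Omega^1_{X_0^{sm}}$. Suppose that $M$ is flat modulo $t^l$ along $X_0^{sm}$, for some $l\geq1$. The obstruction to flatness modulo $t^{l+1}$ is a global section of the excess bundle. By equivariance it is a one-form of weight $w-lw\le0$, so it vanishes. By induction, $M$ is flat along $X_0^{sm}$.\medskip

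Let $\mathcal T\subset\mO_M$ be the $t$-power torsion. Then $\mathcal T/t\mathcal T$ is a subsheaf of $\mO_{X_0}$ supported at the nodes, so it is zero. Hence $\mathcal T=0$, and $M$ is flat.\medskip

\emph{Smoothness.} The locus where the fibres have at most nodes is open, invariant and contains $X_0$. It is therefore all of $M$. For $t\neq0$, the fibre $X_t$ is locally the critical locus of a holomorphic function. A node $\{g=0\}\subset\bC^4$ is not such a locus. Otherwise, by the splitting lemma, there would be a function $F$ on $\bC^4$ with $F(0)=0$ and $(\partial F)=(g)$. Then $g$ would divide $F$, hence $g^2$ would divide $F$, and the partial derivatives of $F$ could not generate $(g)$. So $X_t$ is smooth.\medskip

\emph{Tilting.} The groups $\mathrm{Ext}^i_M(T,T)$ are graded and bounded below. By flatness, assumption $a)$ and the graded Nakayama lemma, they vanish for $i>0$, and $\End(T)$ has no $t$-torsion. Let $\mathbf J$ be the $\bC[t]$-algebra defined by \eqref{Jt}. The map $\mathbf J\to\End(T)$ is an isomorphism modulo $t$. By the graded Nakayama lemma again, it is an isomorphism.\medskip

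Let $L$ be a power of an equivariant ample line bundle. The cone of the evaluation map $R\Hom(T,L)\otimes^L_{\End(T)}T\to L$ is bounded above, has equivariant coherent cohomology, and restricts to zero on $X_0$. So it is zero, and $T$ generates. The statements for $X_t$ follow by base change.
\end{proof}

\subsection{Numerical invariants and exactness}

Let $\gamma$ be coprime. Recall that $p(Z)=\sum_i\dim\bH^i(Z,P)\,q^i$. For proper $Z$, its value at $q=-1$ is the numerical invariant $DT(Z)$ \cite{Beh}.

\begin{corollary}\label{cormorse}
Suppose that $M$ is proper over a neighbourhood of $0$. For all but finitely many $t$, there is a Laurent polynomial $r$ with nonnegative coefficients such that
\[
\sum_mp(R_m)=p(M^t)+(1+q)\,r(q).
\]
In particular $DT(M^t)=\sum_mDT(R_m)$. If the datum is graded, this holds for all $t\neq0$, and moreover:
\begin{enumerate}
\item[$i)$] $p(M^t)$ depends only on the signs of the $a_k$;
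\item[$ii)$] $\DS^i_x$ and $\DS^{-i}_x$ have the same dimension, and they vanish for $|i|>\dim M^t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every differential in the spectral sequence of Theorem \ref{theostack} has degree one. So passing to the next page subtracts from the Poincar\'e polynomial $1+q$ times the generating polynomial of the ranks. This gives the first assertion. Statement $i)$ holds because $x$ depends only on the signs. Statement $ii)$ holds because $P$ is a self-dual perverse sheaf on the proper scheme $M^t$.
\end{proof}

Statement $ii)$ concerns the resolution, but is proved by passing to the smoothing. For instance, the Hecke complex is exact outside degree zero whenever $M^t$ is finite.

\subsection{Two examples}

\begin{example}\label{exhyp}
Let $I=\{1,2\}$, with arrows $y_0,\dots,y_d:1\to2$. For each of $s\geq2$ vertices $k$, add arrows $\alpha_k:2\to k$ and $\beta_k:k\to1$. Put
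\[
W=\sum_k\ell_k(y)\beta_k\alpha_k,
\]
where the linear forms $\ell_k$ define hyperplanes in general position in $\bP^d$. The datum is graded, and \eqref{friedman} reads $\sum a_k=0$. Take $\gamma=(1,1)$, and choose $\zeta$ so that stability means $y\neq0$.\medskip

On $M^0$ we have $\mu_k\ell_k(y)=0$ and $\sum_k\mu_k\ell_k=0$. By general position $\mu=0$, so $M^0$ is proper. The space $R_m$ is the intersection of the hyperplanes with $m_k=0$. The space $M^t$ is the critical scheme of $\prod\ell_k^{a_k}$ on the complement of the hyperplanes. It is proper and affine, hence finite. So the Hecke complex is exact outside degree zero, where its cohomology has dimension
\[
\sum_{l=0}^d(-1)^{d-l}(d+1-l)\binom{s}{l}=\binom{s-2}{d}.
\]
This is the number of critical points found in \cite{Var}, \cite{OT}. In contrast, $\sum_mp(R_m)$ has terms in degrees $\pm d$, since one of the $R_m$ is $\bP^d$.
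\end{example}

\begin{example}
Take the conifold quiver, with $K$ one of its two vertices, $a=1$ and $\gamma=1$. Then $U=\Mat_2$ and $W=\Theta=\det$. For $t\neq0$, $M^t$ is the deformed conifold. The spaces $R_0$ and $R_2$ are points, and $R_1$ is the resolved conifold.\medskip

Choose a generic rescaling of the arrows that preserves $\det$. The attracting variety of $R_1$ consists of two cells, of dimensions $1$ and $2$. So $\mathbf H_+$ has dimensions $1,2,1$ in degrees $-1,0,1$. The deformed conifold has no fixed point, and Theorem \ref{theotoric} says that this complex is exact.
\end{example}

\end{document}
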